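\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\on}{\operatorname}

\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{remark*}{Remark}

\begin{document}
\title[Toric Fanos with a minimal component of fixed codegree]{Toric Fano varieties with a minimal component of fixed codegree form finitely many series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
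Beheshti and Wormleighton showed that the Picard rank of a smooth toric Fano variety is bounded in terms of the codegree $q$ of any family of minimal rational curves on it. We show that for each $q$ the varieties themselves form finitely many series, so that their number in dimension $n$ is eventually constant. Along the way we bound the Picard rank by $\frac{15}{4}q+1$. A linear bound and a finiteness statement persist for toric Fano orbifolds whose local class groups have bounded exponent. In contrast, for every $q\geq3$ the Picard rank is unbounded among $\Q$-factorial Gorenstein toric Fano varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

A \emph{minimal component} on a complex Fano variety $X$ of dimension $n$ is a dominating component of the space of rational curves whose members through a general point form a complete family. If its curves have anticanonical degree $k$, then its \emph{codegree} is $q=n+1-k$. Small codegree is expected to be a strong constraint on $X$, however large $n$ may be.

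For $\Q$-factorial Gorenstein toric Fano varieties Casagrande \cite[Thm.~1]{cas06} proved that $\rho(X)\leq2n$, and He--Nill \cite{hn} have recently removed $\Q$-factoriality. For smooth toric Fano varieties of dimension $n\geq3$ with a minimal component of degree $k$, Chen--Fu--Hwang \cite{cfh} conjectured that
\begin{equation}\tag{$\ast$}\label{eqn:cfh}
\rho(X)\cdot(k-1)\leq\frac{n(n+1)}{2}.
\end{equation}
Beheshti--Wormleighton \cite{bw} proposed the `strong conjecture' $\rho(X)\leq2q+2$, verified it for $q\leq 2$, and proved the following qualitative form of it.

\begin{ithm}[{\cite[Thm.~3.2]{bw}}]\label{thm:bw}
For each $q$ the Picard rank is bounded on the class of all smooth toric Fano varieties with a minimal component of codegree $q$.
\end{ithm}

Their bound comes from a rapidly growing recursion. They also ask what happens for Gorenstein toric Fano varieties and for toric Fano orbifolds.

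In very low codegree one knows more than a bound on $\rho$. For $n\geq3$ exactly three smooth toric Fano $n$-folds have a minimal component of codegree $1$ \cite[Prop.~3.8]{cfh}. For $n\geq6$ there are exactly eight on which the least degree of a minimal component is $n-1$ \cite[Thm.~1.4]{abc}. In both cases the answer does not depend on $n$.

\subsection{Main results}

Our main theorem strengthens Thm.~\ref{thm:bw} by showing that the classification stabilises in this way in every codegree. For a finite set $W\subseteq\Q^{q+m}$ and $n>q+m$, regard $\Q^{q+m}$ as the span of the first $q+m$ standard basis vectors of $\Q^n$, and put
$$V_n(W)=W\cup\{e_{q+1},\dots,e_n,\,-(e_{q+1}+\dots+e_n)\}.$$
When this is the vertex set of a smooth Fano polytope in $\Z^n$, we write $X_n(W)$ for the associated toric variety.

\begin{ithm}[Thm.~\ref{thm:series}]\label{ithm:series}
For every $q\geq1$ there are an integer $m$ and a finite collection $\mathcal W_q$ of finite subsets of $\Z^{q+m}$ with the following property. For all $n\geq(q+1)^{80q^2}$, the map $W\mapsto X_n(W)$ is a bijection from $\mathcal W_q$ to the set of isomorphism classes of smooth toric Fano $n$-folds with a minimal component of codegree $q$.
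\end{ithm}

Any threshold for $n$ in this statement must grow at least exponentially with $q$; see Rem.~\ref{rem:threshold}. The first step of the proof is a linear bound on the Picard rank, valid in all dimensions.

\begin{ithm}[Thm.~\ref{thm:smooth}]\label{ithm:linear}
If a smooth toric Fano variety $X$ has a minimal component of codegree $q$, then $\rho(X)\leq\frac{15}{4}q+1$.
\end{ithm}

\begin{icor}[Cor.~\ref{cor:cfh} + Cor.~\ref{cor:stable}]
Fix $q\geq1$, and consider smooth toric Fano $n$-folds with a minimal component of codegree $q$.
\begin{enumerate}
\item They satisfy \eqref{eqn:cfh} as soon as $n\geq7q$.
\item Their number is eventually constant in $n$. So is the number of those with no minimal component of smaller degree.
\item For large $n$, each has a morphism to a projective space that takes the curves of the component to lines.
\end{enumerate}
\end{icor}

We then turn to singular varieties. Say that $X$ has \emph{exponent} $I$ if $ID$ is Cartier for every Weil divisor $D$. For toric varieties exponent $1$ means smooth.

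\begin{ithm}[Thm.~\ref{thm:orbifold} + Prop.~\ref{prop:normal}]\label{ithm:orbifold}
Let $X$ be a toric Fano variety of exponent $I$, not necessarily Gorenstein. Suppose that $X$ has a minimal component of codegree $q$ whose general member lies in the smooth locus. Then
$$\rho(X)\leq\bigl(1+(4I^2-1)(I+1)^{I-1}\bigr)\,q+1.$$
If $n$ is large in terms of $q$ and $I$, then a $\Q$-linear isomorphism takes the vertex set of the Fano polytope of $X$ to $V_n(W)$, where $W$ belongs to a finite list depending only on $q$ and $I$.
\end{ithm}

One cannot replace the exponent here by the Gorenstein index.

\begin{ithm}[Thm.~\ref{thm:counter}]\label{ithm:counter}
For every $q\geq3$ there are $\Q$-factorial Gorenstein toric Fano varieties of arbitrarily large Picard rank that have a minimal component of codegree $q$ whose general member lies in the smooth locus.
\end{ithm}

\begin{remark*}
We do not prove the strong conjecture of \cite{bw}, nor \eqref{eqn:cfh} in full. The products $\pr^{n-q}\times(\mathrm{dP}_6)^{q/2}$ have $\rho=2q+1$, so Thm.~\ref{ithm:linear} has the right order of growth, but we do not expect its constant to be optimal. By Thm.~\ref{ithm:series}, both conjectures reduce to a finite computation for each fixed $q$.
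\end{remark*}

\section{Background}

\subsection{Fano polytopes}

We use \cite{cls} as a general reference. Let $X=X_\Sigma$ be a toric Fano variety of dimension $n$ and exponent $I$, with lattice $N$. The set $V=G(\Sigma)$ of primitive ray generators is the vertex set of a simplicial polytope, the Fano polytope of $X$, and $\rho(X)=|V|-n$. We call $F\subseteq V$ a \emph{face} if the cone $\la F\ra$ belongs to $\Sigma$, and a \emph{facet} if moreover $|F|=n$.

For a facet $F$ let $(v_F^*)_{v\in F}$ be the dual basis, and put $u_F=\sum_{v\in F}v_F^*$. These linear forms take values in $\frac1I\Z$ on $N$. For $w\in V$ we have $u_F(w)\leq1$, with equality exactly when $w\in F$. The $u_F$ are the vertices of the dual polytope $\{u:u(v)\leq1\text{ for all }v\in V\}$. The convex function $\varphi=\max_Fu_F$ equals $u_F$ on $\la F\ra$. For $v_1,\dots,v_r\in V$ it satisfies $\varphi(v_1+\dots+v_r)\leq r$, with equality exactly when the $v_i$ lie in a common face.

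For $v\in F$ let $F^v$ be the other facet containing $F\setminus\{v\}$. Then
\begin{equation}\tag{$\diamondsuit$}\label{eqn:wall}
u_{F^v}=u_F-\lambda v_F^*,\qquad\text{where}\quad\lambda=1-u_{F^v}(v)\geq1/I.
\end{equation}

A set of vectors \emph{positively spans} a real vector space if every vector is a nonnegative combination of them. By a theorem of Steinitz \cite{ste}, such a set in dimension $d$ has a positively spanning subset with at most $2d$ elements.

\subsection{Primitive collections and minimal components}

\begin{definition}[{cf.~\cite{bat}}]
A subset $S=\{x_1,\dots,x_k\}$ of $V$ is a \emph{centred primitive collection} if $x_1+\dots+x_k=0$ and each $\tau_i=S\setminus\{x_i\}$ is a face. Its \emph{codegree} is $q=n+1-k$.
\end{definition}

For smooth $X$ these collections correspond to minimal components \cite[Prop.~3.2]{cfh}. We need the following version for orbifolds.

\begin{lemma}\label{lem:cpt}
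If $X$ has a minimal component of degree $k$ whose general member lies in the smooth locus, then it has a centred primitive collection with $k$ elements. The converse holds if the cones $\la\tau_i\ra$ are smooth.
\end{lemma}

\begin{proof}
A general member is parametrised by $t\mapsto g\cdot\prod_{i=1}^k(t-a_i)^{x_i}$. Here $g$ is a point of the torus, the $x_i\in V$ record the intersections with the toric boundary with multiplicity, and $\sum x_i=0$. Moving the $a_i$ to arbitrary distinct points deforms this curve through curves of degree $k$ that contain $g$. Suppose that a proper subfamily $(x_i)_{i\in J}$ lies in no face, and let the points $a_i$, $i\in J$, collide. The limit cycle contains the image of a nonconstant map of degree $k-|J|+\varphi(\sum_{i\in J}x_i)<k$. This contradicts the completeness of the family through $g$. So every proper subfamily lies in a face. The whole family does not, hence the $x_i$ are distinct and form a centred primitive collection.

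Conversely, the cones $\la\tau_i\ra$ define an open subset $U\cong\pr^{k-1}\times(\C^*)^q$ whose complement is the union of the divisors $D_w$, $w\notin S$. A curve that meets $U$ and is numerically equivalent to a line in a fibre $\pr^{k-1}$ has degree zero on these divisors. It therefore lies in $U$ and is itself such a line. So these lines are dense in a minimal component.
\end{proof}

Given a centred primitive collection $S$ of codegree $q$, we always write
$$W=V\setminus S,\qquad L=\on{span}_\R(S),\qquad\pi\colon N_\R\to N_\R/L\cong\R^q.$$
Then $\rho(X)=|W|-q+1$, and $\pi(W)$ positively spans $\R^q$. Since $L$ is the union of the cones $\la\tau_i\ra$, it misses the relative interior of every cone of $\Sigma$ with a generator in $W$. In particular $W$ is empty if $q=0$, and we assume $q\geq1$ from now on.

\section{Linear bounds on the Picard rank}

We choose a facet at random and compare two estimates. Each vertex lies on the chosen facet with probability bounded below, while the expected number of elements of $W$ on it is at most linear in $q$.

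Let $\mu$ be the probability measure on facets with $\mu(F)$ proportional to $|\det F|$. Put
$$p(w)=\sum_{F\ni w}\mu(F),\qquad\gamma_I=(2I+1)(I+1)^{I-1},$$
so that $\gamma_1=3$. The next lemma is an averaged form of the count of vertices by their height over a facet, as used by Casagrande \cite{cas06} and \O bro \cite{obr}. Part (i) is Minkowski's relation, which also appears in \cite{cas06}.

\begin{lemma}\label{lem:density}
Let $w\in V$.
\begin{enumerate}
\item[(i)] $\sum_F\mu(F)u_F=0$.
\item[(ii)] $p(w)\geq1/\gamma_I$.
\item[(iii)] If $X$ is smooth and $-w\notin V$, then $p(w)\geq4/11$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a fixed positive factor, $\mu(F)v_F^*$ is the form $\pm\det(F\setminus\{v\},\,\cdot\,)$, with the sign that makes it positive on $v$. The two facets containing $F\setminus\{v\}$ therefore give opposite forms. This proves (i).

Let $\mu_t$ be the measure of the set of facets with $u_F(w)=t$, so $\mu_1=p(w)$. The same cancellation gives
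\begin{equation}\tag{$\spadesuit$}\label{eqn:flux}
\sum_{s>t}s\mu_s=\sum_{u_F(w)>t\geq u_{F^v}(w)}\mu(F)v_F^*(w)=\sum_{u_F(w)\leq t<u_{F^v}(w)}-\mu(F)v_F^*(w),
\end{equation}
where the last two sums run over pairs $(F,v)$ with $v\in F$. By \eqref{eqn:wall} all terms of these two sums are positive.

Suppose $u_F(w)=t<1$. Then $w\notin\la F\ra$, so $v_F^*(w)\leq-1/I$ for some $v$, and $(F,v)$ occurs in the last sum. Hence
$$\mu_t\leq I\sum_{s>t}s\mu_s.$$
Applying this for $t=\frac{I-1}I,\dots,\frac1I$ in turn gives $\sum_{s>0}\mu_s\leq(I+1)^{I-1}\mu_1$. The case $t=0$ gives $\mu_0\leq I\sum_{s>0}\mu_s$. Finally (i) gives
$$\sum_{s<0}\mu_s\leq I\sum_{s<0}|s|\mu_s=I\sum_{s>0}s\mu_s\leq I\sum_{s>0}\mu_s.$$
Adding these up, we get $1\leq\gamma_I\mu_1$, which is (ii).

In case (iii), suppose $u_F(w)=-1$. The coordinates of $w$ in the basis $F$ are integers with sum $-1$, and $-w\notin F$, so one of them is positive. The first equality in \eqref{eqn:flux} with $t=-2$ now gives $\mu_1-\mu_{-1}\geq\mu_{-1}$. By (i) we have $\sum_{s\leq-2}\mu_s\leq\frac12(\mu_1-\mu_{-1})$. As $\mu_0\leq\mu_1$, we conclude that
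$$1\leq2\mu_1+\mu_{-1}+\tfrac12(\mu_1-\mu_{-1})\leq\tfrac{11}4\mu_1.\qedhere$$
\end{proof}

For a facet $F$ and $\Pi\subseteq V$ put
$$h(F,\Pi)=\sum_{v\in\Pi}(1-u_F(v))\geq0.$$
By Lem.~\ref{lem:density}(i), its mean over $F$ is $|\Pi|$. Given $\xi\in N_\R$ and real numbers $t_v\geq0$ for $v\in\Pi$, we consider the \emph{$\Pi$-path}
$$c(t)=\xi+\sum_{v\in\Pi}\min(t,t_v)\,v,\qquad0\leq t\leq\max_vt_v.$$
We call it \emph{general} if its endpoints and break points are interior to maximal cones, it misses the cones of codimension two, and it crosses walls transversally. For fixed $t_v$ this holds for all $\xi$ outside finitely many hyperplanes.

The next lemma refines the familiar bound on the length of a monotone path in a lattice polytope; compare \cite{ko}.

\begin{lemma}\label{lem:walk}
Suppose that a general $\Pi$-path starts in $\la F\ra$ and ends in $\la F'\ra$, where $F$ and $F'$ are facets. Then it crosses walls at most $I\,h(F,\Pi)$ times, and
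$$|(F'\cup\Pi)\setminus F|\leq I\,h(F,\Pi).$$
\end{lemma}

\begin{proof}
Along the path we keep track of the facet $G$ whose cone contains $c(t)$, and of an active set $A$. Initially $A=\Pi$, and $v$ is removed from $A$ at time $t_v$. The velocity of the path is $\sum_{v\in A}v$. Consider the nonnegative integer $I\,h(G,A)$.

When the path crosses from $G$ to $G^y$, the form $y_G^*$ is negative on the velocity. By \eqref{eqn:wall} our integer drops by at least $1$. When $v$ is removed from $A$, the integer drops by $I(1-u_G(v))\geq 0$, which is at least $1$ unless $v\in G$. This gives the first claim.

Now let $v\in(F'\cup\Pi)\setminus F$. If $v$ belongs to one of the facets visited, assign to it the first crossing at which it enters $G$. Otherwise $v\in\Pi$, and we assign to it its removal from $A$. Distinct vertices are assigned distinct events, and each of these events lowers the integer by at least $1$.
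\end{proof}

\begin{prop}\label{prop:key}
Let $S$ be a centred primitive collection of codegree $q$. Let $\Pi\subseteq W$ be such that $\pi(\Pi)$ positively spans $\R^q$. Then
$$\sum_{w\in W\setminus\Pi}p(w)\leq q+(I-1)|\Pi|.$$
\end{prop}

\begin{proof}
Let $F$ be any facet and $\xi$ an interior point of $\la F\ra$. Choose $t_v\geq0$ with $\xi+\sum_{v\in\Pi}t_vv\in L$. After moving $\xi$ by a small vector in $L$, this endpoint lies in the relative interior of some $\la\tau_i\ra$. A further small perturbation of $\xi$ gives a general $\Pi$-path from $\la F\ra$ to $\la F'\ra$, where $F'\supseteq\tau_i$. We have
$$|\tau_i\setminus F|\geq k-1-|F\cap S|=|F\cap W|-q.$$
Hence Lem.~\ref{lem:walk} gives
$$I\,h(F,\Pi)\geq|\tau_i\setminus F|+|\Pi\setminus F|\geq|F\cap(W\setminus\Pi)|+|\Pi|-q.$$
Now take the mean over $F$.
\end{proof}

\begin{thm}\label{thm:orbifold}
Let $X$ be a toric Fano variety of exponent $I$ with a centred primitive collection of codegree $q$. Then $|W|\leq(2+(2I-1)\gamma_I)\,q$. Equivalently,
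$$\rho(X)\leq\bigl(1+(4I^2-1)(I+1)^{I-1}\bigr)\,q+1.$$
\end{thm}

\begin{proof}
By Steinitz's theorem we may take $|\Pi|\leq2q$ in Prop.~\ref{prop:key}. Then Lem.~\ref{lem:density}(ii) gives $|W\setminus\Pi|\leq\gamma_I(2I-1)q$.
\end{proof}

For smooth varieties we can also use Lem.~\ref{lem:density}(iii), provided that we control the pairs of opposite vertices. The argument for this follows the pattern of \cite{vk,cas03}.

\begin{thm}\label{thm:smooth}
Let $X$ be a smooth toric Fano variety with a minimal component of codegree $q$. Then $\rho(X)\leq\frac{15}4q+1$.
\end{thm}

\begin{proof}
If $k=2$, then $\rho(X)\leq2n=2q+2$ by \cite[Thm.~1]{cas06}, which suffices. So let $k\geq3$, and put $E=\{w\in W:-w\in V\}$. Note that $E=-E$. Choose $y_1,\dots,y_d\in E$ whose images form a basis of the span of $\pi(E)$.

After changing signs we may assume that $\tau_k\cup\{y_1,\dots,y_d\}$ is a face. Indeed, suppose that $G=\tau_k\cup\{y_1,\dots,y_{i-1}\}$ is a face. As $y_i\notin\on{span}(G)$, the value $u_F(y_i)$ is not constant on the facets $F\supseteq G$. It lies in $\{0,\pm1\}$, so one of these facets contains $y_i$ or $-y_i$.

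Fix a facet $F\supseteq\tau_k\cup\{y_1,\dots,y_d\}$, and let $z\in E\setminus\{\pm y_1,\dots,\pm y_d\}$. Then $z$ lies in the span of $\tau_k$ and the $y_i$. So neither $z$ nor $-z$ belongs to $F$, and $u_F(z)=0$. If $v_F^*(z)\neq0$, then \eqref{eqn:wall} shows that $v_F^*(z)=\pm1$ and that the vertex in $F^v\setminus F$ is $z$ or $-z$. Therefore
$$\pi(z)=\sum_{i\in J(z)}\epsilon_i\pi(y_i),\qquad\epsilon_i=\pm1,$$
where the nonempty sets $J(z)$ are disjoint for distinct pairs $\pm z$.

We claim that $|J(z)|\geq2$. Otherwise, after replacing $z$ by $-z$ if necessary, some $x=z-y_i$ is a nonzero vector in $L$. Then $\{z,-y_i\}$ is not a face, so $\varphi(x)=1$ and $x\in V\cap L=S$. In the same way $-x\in S$. This contradicts $k\geq3$.

We now build $\Pi$ in three steps.
\begin{itemize}
\item For each pair $\pm z$ as above, take $-z$ and the $\epsilon_iy_i$ with $i\in J(z)$. With $j=|J(z)|$, this uses $j+1$ of the vectors $\pm z$, $\pm y_i$ ($i\in J(z)$) and omits the other $j+1$.
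\item For each $i$ lying in no $J(z)$, take $y_i$ and $-y_i$.
\item By Steinitz's theorem, take at most $2(q-d)$ elements of $W\setminus E$ that positively span modulo $L+\on{span}(E)$.
\end{itemize}
Then $\pi(\Pi)$ positively spans $\R^q$. Since $\frac{13}{12}(j+1)\leq2j$ for $j\geq2$, we have
$$|\Pi|+\tfrac1{12}|E\setminus\Pi|\leq2q.$$
By Prop.~\ref{prop:key} and Lem.~\ref{lem:density},
$$\tfrac4{11}|W\setminus(\Pi\cup E)|+\tfrac13|E\setminus\Pi|\leq q,$$
that is, $|W\setminus\Pi|\leq\frac{11}4q+\frac1{12}|E\setminus\Pi|$. Hence $|W|\leq\frac{19}4q$, as required.
\end{proof}

\begin{cor}\label{cor:cfh}
The inequality \eqref{eqn:cfh} holds whenever $n\geq7q$.
\end{cor}

\begin{proof}
Its left-hand side is at most $(n-q)(\frac{15}4q+1)\leq\frac{45}{98}n^2+\frac67n$. This is at most $\frac12n(n+1)$ for $n\geq9$. For $n=7,8$ we have $q=1$ and $\rho(X)\leq4$, which suffices.
\end{proof}

\section{Proof of finiteness}

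We continue with a toric Fano variety of exponent $I$ and a centred primitive collection of codegree $q$. We use the following constants, which depend only on $q$ and $I$:
$$\omega=(2+(2I-1)\gamma_I)\,q,\qquad B=2(Iq+1)^{(I\gamma_I+1)q},\qquad m=I\omega B,\qquad C=(q+m)IB.$$
By Thm.~\ref{thm:orbifold} we have $|W|\leq\omega$. It remains to bound the coordinates of the elements of $W$, and to show that they involve only boundedly many of the $x_i$. We first produce short relations by bounding the duration of a path.

\begin{lemma}\label{lem:short}
For every $w\in W$ there are a subset $\sigma\subseteq W$ and a relation
$$w+\sum_{v\in\sigma}t_vv=\sum_{i=1}^kb_ix_i$$
with $t_v,b_i\in\frac1I\Z_{\geq0}$ and $\sum_ib_i\leq1+\sum_vt_v\leq B$.
\end{lemma}

\begin{proof}
The cones containing $\tau_k$ project to a complete fan in $\R^q$. So there is a facet $\tau_k\cup\sigma$, with $\sigma\subseteq W$ and $|\sigma|=q$, such that $-\pi(w)\in\la\pi(\sigma)\ra$. Expanding $-w$ in this facet gives $t_v\in\frac1I\Z_{\geq0}$ such that $z=w+\sum t_vv$ is a combination of the $x_i$ with coefficients in $\frac1I\Z$. Using $\sum x_i=0$, write $z=\sum b_ix_i$ with $\min b_i=0$. Then $\sum b_i=\varphi(z)\leq1+\sum t_v$. It remains to bound $T=\max t_v$.

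The mean of $h(F,\sigma)$ is $q$, and $p(w)\geq1/\gamma_I$. Hence some facet $F\ni w$ has $h(F,\sigma)\leq\gamma_Iq$. Take a general $\sigma$-path with parameters $t_v$, starting at a point $\xi\in\la F\ra$ close to $w$. Its endpoint is close to $z\in L$. So we may assume that $\varphi(\xi)\leq2$ and that, in the maximal cone containing the endpoint, its coordinates along elements of $W$ are at most $1$. By Lem.~\ref{lem:walk}, the wall crossings and break points divide $[0,T]$ into at most $(I\gamma_I+1)q$ intervals.

Consider one of these intervals, starting at time $t$, with facet $G$ and active set $A$. The coordinates of $c(t)$ in the basis $G$ are nonnegative, and their sum is $\varphi(c(t))\leq2+qt$. There are two cases.
\begin{itemize}
\item Suppose $A\not\subseteq G$. As $A$ is a face, the velocity $\sum_{v\in A}v$ does not lie in $\la G\ra$. One of its coordinates is thus at most $-1/I$, and the interval has length at most $I(2+qt)$.
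\item Suppose $A\subseteq G$. Then the rest of the path stays in $\la G\ra$, and the endpoint has a coordinate at least $T-t$ along an element of $A$. So $T-t\leq1$.
\end{itemize}
In both cases $2+qt$ grows by a factor of at most $Iq+1$ over the interval. Therefore $1+\sum t_v\leq2+qT\leq B$.
\end{proof}

\begin{prop}\label{prop:normal}
Suppose $k>C$. Then we can number $S$, and choose a facet
$$F=\{y_1,\dots,y_q,x_1,\dots,x_{k-1}\},$$
so that the following holds. In the ordered basis $F$, every $w\in W$ lies in $(\frac1I\Z)^{q+m}\times\{0\}$, has coordinates of absolute value at most $C$, and has coordinate sum in $[1-B,1]$. In particular $V=V_n(W)$ in this basis, and $W$ belongs to a finite list depending only on $q$ and $I$.
\end{prop}

\begin{proof}
Choose a relation as in Lem.~\ref{lem:short} for each $w\in W$. Each of them involves at most $IB$ of the $x_i$. So we may number $S$ such that only $x_1,\dots,x_m$ occur. Note that $k>m$.

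Let $i>m$, and let $G$ be a facet containing $\tau_i$. Then $u_G$ is nonnegative on the right-hand sides of our relations, and so
\begin{equation}\tag{$\heartsuit$}\label{eqn:levels}
0\leq1-u_G(w)\leq B\qquad\text{for all }w\in W.
\end{equation}
Let $F$ be any facet containing $\tau_k$, and let $w\in W$. The coordinate sum of $w$ is $u_F(w)$, which lies in $[1-B,1]$ by \eqref{eqn:levels}. By \eqref{eqn:wall}, for each $v\in F$ we have
$$v_F^*(w)=\frac{u_F(w)-u_{F^v}(w)}{\lambda}\geq-IB.$$
If $v=y_j$, then $F^v$ also contains $\tau_k$, and the same formula gives $|v_F^*(w)|\leq IB$.

Now let $m<i<k$ and choose a facet $G\supseteq\tau_i$. Since $u_G(x_i)=1-k$, we have
$$u_F-u_G=k\,(x_i)_F^*+\sum_{j=1}^q(1-u_G(y_j))\,(y_j)_F^*.$$
Evaluating at $w$ and using \eqref{eqn:levels}, we find
$$k\,|(x_i)_F^*(w)|\leq B+qIB^2\leq C/I.$$
As $k>C$ and $(x_i)_F^*(w)\in\frac1I\Z$, this coordinate vanishes.

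So only the first $q+m$ coordinates of $w$ can be nonzero. Each is at least $-IB$ and their sum is at most $1$. Hence each is at most $C$.
\end{proof}

From now until the end of this section $I=1$. Then $\omega=5q$, $B=2(q+1)^{4q}$, $m=5qB$ and $C\leq6qB^2$. Put $n_0=(q+1)^{80q^2}$. We have
$$5qC\leq120q^2(q+1)^{8q}\leq\tfrac12(q+1)^{16q},$$
so $n\geq n_0$ implies $k=n+1-q>(5qC)^{5q}$.

\begin{thm}\label{thm:series}
There is a finite collection $\mathcal W_q$ of finite subsets of $\Z^{q+m}$ such that, for every $n\geq n_0$, the varieties $X_n(W)$ with $W\in\mathcal W_q$ are defined, are pairwise non-isomorphic, and are exactly the smooth toric Fano $n$-folds with a minimal component of codegree $q$.
\end{thm}

\begin{proof}
Call $W\subseteq\Z^{q+m}$ \emph{admissible} if the following hold:
\begin{itemize}
\item $W$ contains $e_1,\dots,e_q$, and $|W|\leq5q$;
\item its elements satisfy the bounds of Prop.~\ref{prop:normal};
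\item their projections to the first $q$ coordinates are nonzero and positively span $\R^q$.
\end{itemize}
There are finitely many admissible sets. Call such a set \emph{$n$-good} if $V_n=V_n(W)$ is the vertex set of a smooth Fano polytope in which $S=V_n\setminus W$ is a centred primitive collection. By Lem.~\ref{lem:cpt} and Prop.~\ref{prop:normal}, the varieties to be classified are the $X_n(W)$ with $W$ $n$-good. It suffices to show that, for $n\geq n_0$, neither goodness nor the relation $X_n(W)\cong X_n(W')$ depends on $n$. We do this by Gale duality.

Let $\Lambda$ be the cokernel of the map $(\Z^n)^*\to\Z^{V_n}$ given by $u\mapsto(u(v))_v$. Let $d_v\in\Lambda$ be the image of the basis vector indexed by $v$, and put $H=d_{-(e_{q+1}+\dots+e_n)}$. Then $\Lambda$ is free of rank $\rho=|W|-q+1\leq5q$. A basis is given by $H$ and the $d_w$ with $w\in W^\circ=W\setminus\{e_1,\dots,e_q\}$, and we use it to identify the groups $\Lambda$ for different $n$. We have
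$$d_{e_i}=-\sum_{w\in W^\circ}w_id_w\quad(i\leq q),\qquad d_{e_i}=H-\sum_{w\in W^\circ}w_id_w\quad(i>q).$$
Thus $H$ occurs at least $k-m$ times in the family $(d_v)$, and passing from $n$ to $n+1$ only adds another copy of $H$. In particular the set $\mathcal D=\{d_v\}$ does not depend on $n$. Put
$$\kappa_n=\sum_{v\in V_n}d_v=kH+\sum_{w\in W^\circ}\Bigl(1-\sum_iw_i\Bigr)d_w.$$

We claim that for each subset of $\mathcal D$, whether the cone it spans contains $\kappa_n$ is independent of $n\geq n_0$. By Carath\'eodory's theorem and Cramer's rule, this is decided by the signs of the determinants $\det(\kappa_n,d_2,\dots,d_\rho)$ with $d_i\in\mathcal D$. Each of these equals $a+kb$, where $a$ and $b$ are integers independent of $n$, and $|a|\leq\rho!\,C^\rho<k$. So the signs are constant, which proves the claim.

The map $u\mapsto(1-u(v))_v$ identifies the dual polytope of $V_n$ with
$$\Bigl\{s\in\R_{\geq0}^{V_n}:\sum_vs_vd_v=\kappa_n\Bigr\}.$$
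Hence $G\subseteq V_n$ lies on a proper face of the convex hull of $V_n$ if and only if $\kappa_n\in\la d_v:v\notin G\ra$. Also $G$ is a basis of $\Z^n$ if and only if $(d_v)_{v\notin G}$ is a basis of $\Lambda$. Therefore $W$ is $n$-good exactly when:
\begin{enumerate}
\item[(a)] every minimal subset of $\mathcal D$ whose cone contains $\kappa_n$ is a basis of $\Lambda$;
\item[(b)] $\kappa_n\in\la d_{v'}:v'\neq v\ra$ for every $v\in V_n$;
\item[(c)] $\kappa_n\in\la d_v:v\in W\cup\{x\}\ra$ for every $x\in S$.
\end{enumerate}
The subsets of $\mathcal D$ appearing in (b) and (c) do not depend on $n$. By the claim, goodness is independent of $n\geq n_0$.

Finally, two smooth toric Fano varieties are isomorphic if and only if their Fano polytopes are lattice equivalent, because the acting torus is a maximal torus of the automorphism group \cite{dem}. For $X_n(W)$ and $X_n(W')$ this means that some isomorphism $\Lambda\to\Lambda'$ matches the two families $(d_v)$, counted with multiplicity. At most $5q+m<k-m$ members of either family differ from $H$, so such an isomorphism takes $H$ to $H$. Its existence is therefore independent of $n\geq n_0$.
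\end{proof}

\begin{cor}\label{cor:stable}
For $n\geq n_0$ the number of smooth toric Fano $n$-folds with a minimal component of codegree $q$ is independent of $n$. So is the number of those with no minimal component of smaller degree. Each such variety has a base point free divisor of degree $1$ on the curves of the component.
\end{cor}

\begin{proof}
The first claim is immediate. A centred primitive collection $S'\neq S$ is disjoint from $S$. Indeed, for $x\in S\cap S'$ the vector $-x$ would lie in the relative interiors of both $\la S\setminus\{x\}\ra$ and $\la S'\setminus\{x\}\ra$. So $S'\subseteq W$ and $|S'|<k$. By the proof above, the faces contained in $W$ do not depend on $n$. This gives the second claim.

We have $\Lambda=\on{Pic}(X)$, and the nef cone is the intersection of the cones $\la d_v:v\notin F\ra$ over all facets $F$. Each of these contains $\kappa_n+tH$ for all integers $t\geq0$, and hence contains $H$. So $H$ is nef, and thus base point free. It is the class of $D_{x_k}$, which has degree $1$ on the curves of the component.
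\end{proof}

\begin{remark}\label{rem:threshold}
The threshold $n_0$ cannot be made subexponential in $q$. Let $Y$ be the Fano tower of projective bundles, of dimension $q=2r+3$, with primitive relations
$$a_0+a_0'=0,\qquad a_i+a_i'+a_i''=2a_{i-1}\quad(1\leq i\leq r),\qquad v+v'+v''=a_r.$$
On its dual polytope $\Delta$, the function $u\mapsto u(v)$ vanishes at no vertex and has minimum $-3\cdot2^r$. Let $W$ consist of the ray generators of $Y$ together with $e_{q+1}-v$. The dual polytope of $V_n(W)$ is obtained by cutting
$$\Delta\times\{s\in\R^k_{\geq0}:s_1+\dots+s_k=k\}$$
with the inequality $s_1+u(v)\geq0$. For $k>3\cdot2^r$ the cutting hyperplane contains no vertex, and $s_1+u(v)$ has slope $\pm1$ along each edge that it meets. So $X_n(W)$ is a smooth Fano variety with a minimal component of codegree $q$. For $k=3\cdot2^r$ the hyperplane passes through a vertex, and this series has no smooth Fano member in the corresponding dimension.
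\end{remark}

\section{Unbounded Picard rank in the Gorenstein case}

We now show that the dependence on the exponent in Thm.~\ref{thm:orbifold} is necessary.

\begin{thm}\label{thm:counter}
For all $q\geq3$ and $r\geq3$ there is a $\Q$-factorial Gorenstein toric Fano variety $X$ with $\rho(X)=r+3$ that has a minimal component of codegree $q$ whose general member lies in the smooth locus.
\end{thm}

We will obtain the dual polytope of $X$ by truncating an unbounded polyhedron. The following lemma lets us keep the new vertices integral.

\begin{lemma}\label{lem:coprime}
Let $d_1,\dots,d_t$ be pairwise non-proportional lattice vectors. Suppose that for every prime $p$ some integral linear form is nonzero modulo $p$ on all the $d_i$. Then every nonempty open convex cone of linear forms contains an integral form $\ell$ such that the $\ell(d_i)$ are pairwise coprime.
\end{lemma}

\begin{proof}
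Choose an integral $\ell_0$ in the cone with $D=\prod_i\ell_0(d_i)\neq0$. By the Chinese remainder theorem, there is a residue class of forms modulo $D$ whose values on the $d_i$ are all coprime to $D$. Choose $\ell_1$ in this class and in the cone such that
$$\delta_{ij}=\ell_0(d_i)\ell_1(d_j)-\ell_0(d_j)\ell_1(d_i)\neq0\qquad\text{for all }i<j.$$
This last condition excludes only finitely many hyperplanes. Among the primes dividing $\prod\delta_{ij}$, let $a_0$ be the product of those that divide $D$, and let $a_1$ be the product of the others. Put $\ell=a_0\ell_0+a_1\ell_1$.

A prime $p$ dividing $\ell(d_i)$ and $\ell(d_j)$ divides both $a_0\delta_{ij}$ and $a_1\delta_{ij}$, and hence divides $\delta_{ij}$. If $p\mid D$, then $\ell(d_i)\equiv a_1\ell_1(d_i)\not\equiv0$ modulo $p$. Otherwise $\ell(d_i)\equiv a_0\ell_0(d_i)\not\equiv0$. So there is no such prime.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:counter}]
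Let $\alpha_1,\dots,\alpha_{r-1}$ be the first terms $2,3,7,43,\dots$ of Sylvester's sequence. Put $\alpha_r=\alpha_1\cdots\alpha_{r-1}-1$ and $\alpha=\alpha_1\cdots\alpha_r$. The $\alpha_j$ are pairwise coprime, and
\begin{equation}\tag{$\clubsuit$}\label{eqn:sylv}
\sum_{j=1}^r\frac1{\alpha_j}=1+\frac1\alpha.
\end{equation}

\smallskip
\noindent\textbf{Step 1: an unbounded polyhedron.} On $\R^{r+1}$, with coordinates $(s,z_1,\dots,z_r)$, consider the affine functions
$$b=\alpha(q-1-s)+\sum_{j=1}^r\frac\alpha{\alpha_j}z_j,\qquad y_j=1+\frac{b-z_j}{\alpha_j}\quad(1\leq j\leq r).$$
They have integer coefficients, since \eqref{eqn:sylv} gives $\alpha/\alpha_j\equiv1$ modulo $\alpha_j$. At the point $o=(q,1,\dots,1)$ we have $b=y_j=z_j=1$.

The inequalities $b,y_j,z_j\geq0$ say that $b\geq0$ and $0\leq z_j\leq\alpha_j+b$. Combinatorially they define the product of a cube and a ray. Its vertices are the lattice points $P_J$, for $J\subseteq\{1,\dots,r\}$, with
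$$s=q-1+|J|,\qquad z_j=\alpha_j\ \ (j\in J),\qquad z_j=0\ \ (j\notin J).$$
Put $\lambda_J=\prod_{j\notin J}\alpha_j$. The unbounded edge at $P_J$ has direction $d_J$, with $z_j=\lambda_J$ for $j\in J$, $z_j=0$ for $j\notin J$, and
$$s=\lambda_J\Bigl(\sum_{j\in J}\frac1{\alpha_j}-\frac1\alpha\Bigr)=\lambda_J\Bigl(1-\sum_{j\notin J}\frac1{\alpha_j}\Bigr)\in\Z.$$
This last coordinate is $-1$ for $J=\emptyset$, and at least $\lambda_J/\alpha$ otherwise.

Let $Q_0$ be the polyhedron obtained by also imposing $s\geq0$. This cuts only the unbounded edge at $P_\emptyset$. It creates one new vertex, the origin, and $r$ new unbounded edges along the $z_j$-axes.

\smallskip
\noindent\textbf{Step 2: a fold.} The linear part of $b$ takes the value $\lambda_J$ on $d_J$, which is nonzero modulo every prime not dividing $\alpha$. The linear part of $b+y_j$ takes the value $\lambda_J$ if $j\in J$, and $\lambda_J+\lambda_J/\alpha_j$ if $j\notin J$. These are nonzero modulo every prime dividing $\alpha_j$. So Lem.~\ref{lem:coprime} gives an integral form
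$$\ell=cs-\sum_{j=1}^rc_jz_j,\qquad c_j>0,\quad c>2\alpha\sum_jc_j,$$
such that the $\ell(d_J)$ are pairwise coprime. Put
$$f=\ell-c-\sum_{j=1}^rz_j=c(s-1)-\sum_{j=1}^r(c_j+1)z_j.$$
Since $q\geq3$, the function $f$ is positive at $o$ and at every $P_J$. It increases along $d_J$ for $J\neq\emptyset$, and it is negative on $Q_0\cap\{s=0\}$. So the hyperplane $f=0$ meets the edges of $Q_0$ only at $P=(1,0,\dots,0)$, which is not a vertex.

Add a coordinate $z_0$, put $g=z_0-f$, and let
$$Q_1=(Q_0\times\R)\cap\{z_0\geq0,\ g\geq0\}.$$
This is a simple polyhedron. Its vertices are lattice points, lying over $P$ and over the vertices of $Q_0$. Its unbounded edges are of three kinds:
\begin{enumerate}
\item[(a)] edges parallel to the $z_j$-axis for some $0\leq j\leq r$;
\item[(b)] the lifts to $\{g=0\}$ of the rays $P_J+\R_{\geq0}d_J$, for $J\neq\emptyset$;
\item[(c)] $r$ edges in $\{z_0=g=0\}$ starting over $P$, on each of which only one $z_j$ is nonzero.
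\end{enumerate}

\smallskip
\noindent\textbf{Step 3: truncation.} The function $\zeta=z_0+\dots+z_r$ increases along all these edges, and it equals $\ell-c$ on $\{g=0\}$. By the Chinese remainder theorem there is an integer $k$, larger than the values of $\zeta$ at the vertices of $Q_1$ and larger than $f(o)+r+1$, such that
$$k\equiv\ell(P_J)-c\pmod{\ell(d_J)}\qquad\text{for all }J.$$
For $J=\emptyset$ this says that $c\mid k$. The hyperplane $\zeta=k$ meets each unbounded edge in a lattice point. This is clear for (a), and for (b) it is the congruence for $J$. For (c) the point has $z_j=k$ and $s=1+(c_j+1)k/c$.

Put $z_\infty=k-\zeta$. Then $Q=Q_1\cap\{z_\infty\geq0\}$ is a simple lattice polytope of dimension $r+2$. Its $2r+5$ facets are given by the functions
$$s,\quad b,\quad g,\quad y_1,\dots,y_r,\quad z_0,\dots,z_r,\quad z_\infty.$$
Lift $o$ to $Q$ by setting $z_0=f(o)+1$. At this point $b=g=y_j=1$ and $s=q$, while $z_0,\dots,z_r,z_\infty$ are positive integers with sum $k$.

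\smallskip
\noindent\textbf{Step 4: wedges.} We apply the wedge construction (see \cite{ewa}) to each facet function $\psi$ with $a=\psi(o)>1$. That is, we add coordinates $\psi_1,\dots,\psi_{a-1}$, set them equal to $1$ at $o$, and replace $\psi\geq0$ by the $a$ inequalities
$$\psi_1\geq0,\quad\dots,\quad\psi_{a-1}\geq0,\quad\psi-\psi_1-\dots-\psi_{a-1}\geq0.$$
The result is again a simple lattice polytope, and the number of facets minus the dimension is still $r+3$. At the end every facet function equals $1$ at $o$. Taking $o$ as the origin, we have a simple reflexive polytope with $q+r+2+k$ facets, of dimension $n=k+q-1$. It is the dual polytope of a $\Q$-factorial Gorenstein toric Fano variety $X$ with $\rho(X)=r+3$.

Consider the $k$ facet functions that come from $z_0,\dots,z_r,z_\infty$. Their sum is the constant $k$, so the corresponding ray generators $x_1,\dots,x_k$ sum to zero. By construction any $k-1$ of these generators are part of a lattice basis. Moreover $Q$ contains each point at which $s=0$ and all but one of $z_0,\dots,z_r,z_\infty$ vanish. Hence any $k-1$ of our $k$ facets have a common point. So $\{x_1,\dots,x_k\}$ is a centred primitive collection of codegree $q$ whose cones are smooth, and Lem.~\ref{lem:cpt} completes the proof.
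\end{proof}

\begin{remark}
The hypothesis on the smooth locus in Thm.~\ref{ithm:orbifold} is also needed. Let $n\geq4$ be even, and let $X$ be the quotient of $(\pr^1)^n$ by the involution acting as $t\mapsto-t$ on every factor. Then $X$ is a Gorenstein toric Fano variety of exponent $2$, with $\rho(X)=n$. The images in $X$ of the curves $t\mapsto(a_1t,\dots,a_nt)$ have degree $n$. An irreducible curve in the same numerical class pulls back to an invariant irreducible curve of multidegree $(1,\dots,1)$, which has the form $t\mapsto(a_1t^{\pm1},\dots,a_nt^{\pm1})$. Only finitely many of these pass through a general point. So $X$ has a minimal component of codegree $1$, although $\rho(X)=n$.
\end{remark}

\end{document}
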